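\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathbf L}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{On the star configurations apolar to a ternary form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote} Abstract: We prove that every complex ternary form of degree
$d\ge2$ is a linear combination of the $d$-th powers of the vertices of a
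configuration of $d+1$ lines, no three of them concurrent. The number
$d+1$ is optimal. For general forms this was conjectured by Bahmani
Jafarloo and Carlini, and it was the case left open in their
classification of the star configurations apolar to a general form. We
also show that for a general form the lines can be taken tangent to a
conic. In odd degree the conic can be prescribed, and the configuration
is then unique.
\end{quote}

\section*{Introduction}

Writing a form $F$ of degree $d$ as a linear combination of powers
$\ell_1^d,\dots,\ell_s^d$ amounts to finding a finite set of points
$[\ell_1],\dots,[\ell_s]$ apolar to $F$. Waring's problem asks how small
such a set can be. One can also ask which shapes it can have. A natural
candidate is a \emph{star configuration}: the set of the $\binom rn$
points cut out by $r$ hyperplanes of $\PP^n$ in linearly general
position, taken $n$ at a time. In the plane these are the vertices of a
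complete $r$-lateral.

Bahmani Jafarloo and Carlini \cite{BC} asked for which triples $(d,r,n)$
a general form of degree $d$ in $n+1$ variables has an apolar star
configuration of $r$ hyperplanes. They answered the question for all
triples outside the infinite family $(d,d+1,2)$. For this family they
gave an algorithm that treats one degree at a time, and they proposed the
following

\begin{conj}\label{conj}{\rm(\textbf{Bahmani Jafarloo--Carlini})}
A general ternary form of degree $d\ge3$ has an apolar star configuration
of $d+1$ lines.
\end{conj}

For $d=2$ the corresponding statement is that a conic has a self-polar
triangle, and this holds for all conics. We prove the conjecture, and we
show that in higher degree too the word ``general'' can be removed:
\emph{every} ternary form of degree $d\ge2$ has an apolar star
configuration of $d+1$ lines (Theorem \ref{main}). With $d$ lines the
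statement already fails for a general form.

For general forms the idea is to fix a conic. By Hermite reciprocity, a
ternary form of degree $d$ then becomes a skew-symmetric bilinear form on
the space of binary forms of degree $d+1$. We observe that the apolar
configurations of tangent lines to the conic are exactly the squarefree
elements of its kernel. In odd degree the kernel is never zero, and in
even degree it is enough to move the conic until a Pfaffian vanishes.

For a special form this kernel may contain no squarefree element, so a
second argument is needed. We allow the lines to have multiplicities,
and we give a criterion for separating them without losing apolarity.
Every form that is not a cone degenerates to a monomial divisible by
$xyz$ or to a form $x^r(xz+y^2)^k$. For these two families the criterion
can be checked in all degrees at once, on configurations with at most
seven distinct lines, again tangent to a conic.

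Several of the ingredients are known. The identification of a space of
forms with a Pl\"ucker space is classical; we use it as in
\cite[Section 2]{AB}, where it is applied to products of linear forms.
In the plane it also underlies the theory of Poncelet curves \cite{Tr}.
Star configurations of tangent lines to a conic are studied in
\cite{CCFG} under the name of contact star configurations. The two
degenerations are among the limits of plane curves described by Aluffi
and Faber \cite{AF}. We prove the few facts that we need from these
sources.

In Section \ref{prelim} we write down the equations of the problem,
dispose of cones, and reduce the remaining forms to the two families
above. In Section \ref{conics} we prove Conjecture \ref{conj}, with lines
tangent to a conic (Theorem \ref{general}). Section \ref{multiple}
contains the criterion for separating multiple lines (Proposition
\ref{separate}). In Section \ref{models} we apply it to the two families,
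and in Section \ref{all} we deduce the result for all forms.

\section{Preliminaries and first reductions}\label{prelim}

We work over $\CC$ and fix $d\ge2$. The ring $R=\CC[X,Y,Z]$ acts on
$S=\CC[x,y,z]$ by differentiation. For $F\in S_d$ and $G\in R_d$ we write
$F[G]\in\CC$ for the result of applying $G$ to $F$. This pairing is
perfect and $\GL_3$-invariant, and $\ell^d[G]=d!\,G(\ell)$ for
$\ell\in S_1$.

A nonzero $L\in R_1$ defines a line of $\PP(S_1)$. We will often regard
it as a point of the dual plane $\PP(R_1)$, so that concurrent lines
become collinear points.

\begin{defi}
A tuple of $r\ge3$ elements $L_i\in R_1$ is \emph{proper} if any three of
them are linearly independent. Its \emph{star configuration} is the set
of the $\binom r2$ points $[\ell_{ij}]=\{L_i=L_j=0\}$ of $\PP(S_1)$. The
configuration is \emph{apolar} to $F\in S_d$ if $F$ is a linear
combination of the powers $\ell_{ij}^d$.
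\end{defi}

For $r=d+1$, apolarity is expressed by the map
$$E_F:R_1^{d+1}\longrightarrow\CC^{d+1},\qquad
\LL=(L_0,\dots,L_d)\longmapsto
\Big(F\Big[\prod_{j\ne i}L_j\Big]\Big)_{i=0,\dots,d}.$$
The next statement is the usual apolarity lemma in this setting.

\begin{lemma}\label{equations}
The star configuration of a proper tuple $\LL\in R_1^{d+1}$ is apolar to
$F$ if and only if $E_F(\LL)=0$.
\end{lemma}

\begin{proof}
Let $I\subset R_d$ be the space of forms vanishing at all the points
$[\ell_{ij}]$. By duality, the configuration is apolar to $F$ if and only
if $F[I]=0$. Put $G=L_0\cdots L_d$. The form $G/(L_iL_j)$ vanishes at
every point of the configuration except $[\ell_{ij}]$. Hence the points
impose independent conditions in degree $d-1$, and so in degree $d$, and
$$\dim I=\binom{d+2}2-\binom{d+1}2=d+1.$$
The $d+1$ forms $G/L_i$ belong to $I$. They are independent, because
$G/L_i$ is the only one of them not divisible by $L_i$. Thus they are a
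basis of $I$.
\end{proof}

\begin{defi}
A \emph{solution} for $F$ is a zero of $E_F$, proper or not. It is
\emph{regular} if the differential of $E_F$ is surjective there. We
denote by $\UU\subset S_d$ the set of forms that have a proper regular
solution.
\end{defi}

Regularity allows us to pass from a limit of a form back to the form
itself. Here limits and closures refer to the Euclidean topology.

\begin{lemma}\label{open}
If the closure of the $\GL_3$-orbit of $F$ meets $\UU$, then $F\in\UU$.
\end{lemma}

\begin{proof}
By the implicit function theorem, a regular solution for a form deforms
to a solution for every nearby form. Properness and regularity are open
conditions, so $\UU$ is open. It is also stable under $\GL_3$, and the
statement follows.
\end{proof}

We say that $F$ is a \emph{cone} if it belongs to $\CC[x,y]$ after a
linear change of coordinates.

\begin{lemma}\label{cones}
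Every cone has a proper solution.
\end{lemma}

\begin{proof}
Let $F\in\CC[x,y]_d$. The forms $M\in\CC[X,Y]_d$ with $F[M]=0$ make up a
subspace of codimension at most one. The discriminant is an irreducible
hypersurface of degree $2d-2>1$, so it does not contain this subspace.
Hence there are pairwise independent $M_1,\dots,M_d\in\CC[X,Y]_1$ with
$F[M_1\cdots M_d]=0$. Put $L_0=Z$ and $L_i=M_i+c_iZ$. This is a solution,
because $Z$ annihilates $F$. It is proper for general $c_1,\dots,c_d$.
\end{proof}

\begin{lemma}\label{limits}
If $F$ is not a cone, the closure of its orbit contains a form of one of
the following types:
\begin{enumerate}
\item[(i)] $x^r(xz+y^2)^k$, with $k\ge1$ and $r\ge0$;
\item[(ii)] a monomial divisible by $xyz$.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit is stable under multiplication by nonzero scalars. So, in any
system of coordinates, its closure contains the coefficient of the lowest
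power of $\epsilon$ in $F(x,\epsilon y,\epsilon^2z)$.

Suppose that $F$ has an irreducible factor $K$ of degree at least two,
with multiplicity $k$. A general point of the curve $K=0$ is a smooth
point of it, is not a flex, and lies on no other component of $F=0$.
Choose coordinates in which this point is $(1:0:0)$ and its tangent line
is $z=0$. After rescaling,
$$K(1,\epsilon y,\epsilon^2z)=\epsilon^2(z+y^2)+O(\epsilon^3).$$
The lowest coefficient is then a nonzero multiple of
$x^{d-2k}(xz+y^2)^k$.

Otherwise $F$ is a product of linear forms. Since it is not a cone, three
of them are independent, and we take them as $x,y,z$. The lowest
coefficient of each linear factor is a multiple of a single variable, so
we obtain a monomial divisible by $xyz$.
\end{proof}

\section{Star configurations and conics}\label{conics}

In this section we look for solutions whose lines are tangent to a smooth
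conic. For them the equations of Lemma \ref{equations} become linear.

The substitution $X=1$, $Y=s+t$, $Z=st$ identifies $R_d$ with the space
of symmetric polynomials in $s,t$ of degree at most $d$ in each variable.
Let $V$ be the space of polynomials in one variable of degree at most
$d+1$, regarded as binary forms of degree $d+1$. Every antisymmetric
polynomial in $s,t$ is $s-t$ times a symmetric one, so the map
$$\beta:{\textstyle\bigwedge^2}V\longrightarrow R_d,\qquad
f\wedge g\longmapsto\frac{f(s)g(t)-f(t)g(s)}{s-t}$$
is an isomorphism. This is the case of Hermite reciprocity that we need.
Dually, the formula
$$\omega_F(f,g)=F[\beta(f\wedge g)]$$
identifies $S_d$ with the space of all skew-symmetric forms on $V$.

The tangent lines to the conic $Y^2=4XZ$ are given by
$$L_\alpha=(s-\alpha)(t-\alpha)=\alpha^2X-\alpha Y+Z\quad(\alpha\in\CC),
\qquad L_\infty=X.$$
Any three of them are independent. Thus the $d+1$ roots of a squarefree
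binary form $g\in V$ define a star configuration.

\begin{lemma}\label{kernel}
The star configuration defined by $g$ is apolar to $F$ if and only if
$g\in\ker\omega_F$.
\end{lemma}

\begin{proof}
The construction is $\mathrm{SL}_2$-equivariant, so we may assume that
$g=\prod_{i=0}^d(t-\alpha_i)$ with all $\alpha_i$ finite. Put
$g_i=g/(t-\alpha_i)$. Then $g,g_0,\dots,g_d$ is a basis of $V$, and
$$\beta(g\wedge g_i)
=g_i(s)g_i(t)\,\frac{(s-\alpha_i)-(t-\alpha_i)}{s-t}
=\prod_{j\ne i}L_{\alpha_j}.$$
Now apply Lemma \ref{equations}.
\end{proof}

\begin{theorem}\label{general}
A general $F\in S_d$ has an apolar star configuration of $d+1$ lines
tangent to a smooth conic. If $d$ is odd and the conic is fixed in
advance, a general $F$ has exactly one such configuration.
\end{theorem}

\begin{proof}
If $d$ is odd, so is $\dim V=d+2$, and a general skew-symmetric form on
$V$ has a kernel of dimension one. The map sending the form to its kernel
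is $\GL(V)$-equivariant, hence dominant onto $\PP(V)$. So for general $F$
the kernel is spanned by a squarefree form, and Lemma \ref{kernel} gives
both existence and uniqueness.

Let now $d=2k$, and let $\mathcal P\subset S_d$ be the irreducible
hypersurface on which the Pfaffian of $\omega_F$ vanishes. By the same
equivariance, there is a dense Zariski open set
$\mathcal P^\circ\subset\mathcal P$ on which $\ker\omega_F$ has dimension
two and contains a squarefree form. It is enough to prove that
$\GL_3\cdot\mathcal P^\circ$ is dense in $S_d$. Its closure is
irreducible and contains $\mathcal P$, so we only have to show that
$\mathcal P$ is not stable under $\GL_3$.

Let $N\subset S_d$ be the space of forms in $xz$ and $y^2$. It is dual to
the part of $R_d$ which is homogeneous of degree $d$ in $s,t$, and it
annihilates the other homogeneous parts. For $F\in N$ we therefore have
$\omega_F(t^j,t^i)=0$ unless $i+j=d+1$. Hence $\mathcal P\cap N$ is the
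union of the $k+1$ hyperplanes
$$\omega_F(t^{d+1-i},t^i)=0,\qquad i=0,\dots,k.$$
If $\mathcal P$ were stable under $\GL_3$, the connected group of
substitutions $y\mapsto\mu y$ would preserve each of them. But for
$i=k-1$ the equation is
$$F[(XZ)^{k-1}Y^2]=F[(XZ)^k],$$
and this hyperplane is not preserved.
\end{proof}

This proves Conjecture \ref{conj}. The rest of the paper deals with
arbitrary forms.

\section{Solutions with multiple lines}\label{multiple}

A solution with few distinct lines has to satisfy only a few equations,
however large $d$ is. We now give conditions under which it can be
deformed to a proper solution.

\begin{nota}\label{groups}
Let $(P_1,\dots,P_m)$ be a proper tuple, and let $n_1,\dots,n_m$ be
positive integers with sum $d+1$. We put
$$G=P_1^{n_1}\cdots P_m^{n_m},\qquad e_i=F[G/P_i].$$
We also regard each $e_i$ as a polynomial function of
$(P_1,\dots,P_m)\in R_1^m$. When $n_i\ge2$ we define a linear functional
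on $R_1$ by
$$\lambda_i(U)=F[UG/P_i^2].$$
Note that $\lambda_i(P_i)=e_i$.
\end{nota}

\begin{propos}\label{separate}
Assume that:
\begin{enumerate}
\item[(a)] the functions $e_1,\dots,e_m$ vanish at $(P_1,\dots,P_m)$ and
have independent differentials there;
\item[(b)] if $n_i\ge2$, then $\lambda_i(P_j)\ne0$ for all $j\ne i$;
\item[(c)] if $n_i\ge3$, then $F[T^2G/P_i^3]\ne0$ for some
$T\in\ker\lambda_i$.
\end{enumerate}
Then $F\in\UU$.
\end{propos}

\begin{proof}
Let $\LL^0$ be the tuple in which each $P_i$ is repeated $n_i$ times. We
call the corresponding $n_i$ indices the $i$-th group. By (a), $\LL^0$ is
a solution.

\smallskip
{\bf Step 1: $\LL^0$ is regular.}
Move the members of the $i$-th group in directions $U_s$ with
$\sum_sU_s=0$, and keep all the others fixed. The components of $E_F$
indexed outside the group have derivative zero. The component with index
$s$ in the group has derivative
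\begin{equation}\label{sumzero}
\sum_{s'\ne s}\lambda_i(U_{s'})=-\lambda_i(U_s).
\end{equation}
If $n_i\ge2$, then $\lambda_i\ne0$ by (b). So the image of the
differential contains every vector that is supported on one group and has
sum zero. Next, move all the members of each group together. By (a), this
gives every vector that is constant on each group. These two kinds of
vectors span $\CC^{d+1}$.

Hence the solutions near $\LL^0$ form a connected complex manifold
$\mathcal M$, all of whose points are regular.

\smallskip
{\bf Step 2: the lines can be made distinct.}
Let $s\ne s'$ lie in the $i$-th group, and choose $T\in\ker\lambda_i$
independent of $P_i$. By \eqref{sumzero}, the direction $U_s=T$,
$U_{s'}=-T$ is tangent to $\mathcal M$. In this direction the derivative
of $L_s\wedge L_{s'}$ is $2\,T\wedge P_i\ne0$. Thus $L_s\wedge L_{s'}$ is
not identically zero on $\mathcal M$. It follows that there is a sequence
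$\LL^\nu\to\LL^0$ in $\mathcal M$ such that each $\LL^\nu$ consists of
$d+1$ distinct points of $\PP(R_1)$. Let $G_\nu$ be the product of the
members of $\LL^\nu$, so that $G_\nu\to G$.

\smallskip
{\bf Step 3: $\LL^\nu$ is proper for large $\nu$.}
Suppose not. After passing to a subsequence, three members with fixed
indices lie on a line $\Lambda_\nu\subset\PP(R_1)$, and $\Lambda_\nu$
tends to a line $\Lambda$. Since $(P_1,\dots,P_m)$ is proper, at least
two of the three indices belong to the same group, say the $i$-th. Let
$h\in\{2,3\}$ be the number of them in that group.

Choose coordinates with $P_i=X$, and write the points near $P_i$ as
$X+u$, with $u\in\CC Y\oplus\CC Z$. For $H\in R_{d+1}$, let
$q(H,u)\in R_d$ be the quotient in the division of $H$ by $X+u$, as
polynomials in $X$. Put
$$\gamma_H(u)=F[q(H,u)].$$
This is a polynomial of degree at most $d$ in the two coordinates of $u$,
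and it depends linearly on $H$. If $X+u$ is proportional to a member of
$\LL^\nu$, then $q(G_\nu,u)=G_\nu/(X+u)$, so $\gamma_{G_\nu}(u)=0$. The
restriction of $\gamma_{G_\nu}$ to $\Lambda_\nu$ thus has $h$ distinct
zeros tending to $u=0$. In the limit, the restriction of $\gamma_G$ to
$\Lambda$ vanishes at $u=0$ to order at least $h$.

On the other hand, $q(G,u)$ is the polynomial part of
$\sum_{j\ge0}(-u)^jG/X^{j+1}$. Hence the linear term of $\gamma_G$ is
$-\lambda_i(u)$, and if $n_i\ge3$ its quadratic term is $F[u^2G/X^3]$.
Since $h\ge2$, we obtain $\Lambda=\PP(\ker\lambda_i)$.

If $h=2$, the third member tends to a point $P_j\in\Lambda$ with
$j\ne i$, against (b). If $h=3$, then $F[u^2G/X^3]=0$ for the direction
$u$ of $\Lambda$. Every $T\in\ker\lambda_i$ is a combination of $X$ and
$u$, and $e_i=\lambda_i(u)=0$. So $F[T^2G/X^3]=0$ for all such $T$,
against (c).
\end{proof}

\section{Powers of a conic and monomials}\label{models}

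We apply Proposition \ref{separate} to the two families of Lemma
\ref{limits}. In both proofs, a point to which we give multiplicity zero
is understood to be omitted, together with its equation.

\begin{propos}\label{modelA}
For $k\ge1$ and $r\ge0$, the form $F=x^r(xz+y^2)^k$ belongs to $\UU$.
\end{propos}

\begin{proof}
Put $a=r+k-1$ and $c=k-1$, so that $a+c+3=d+1$. Write
$$\br Q=F[X^aZ^cQ]$$
whenever $Q$ is a Laurent polynomial with $X^aZ^cQ\in R_d$. Give $X,Y,Z$
the weights $1,0,-1$. In each monomial of $F$ the exponent of $x$ exceeds
that of $z$ by $r=a-c$. Hence $\br Q=0$ for every monomial $Q$ of nonzero
weight. Both $\br{XZ}$ and $\br{Y^2}$ are nonzero, and after rescaling
$F$ and $y$ we may assume that
$$\br{XZ}=\br{Y^2}=1.$$

Let $\theta$ be a primitive cube root of unity. We take $X$ with
multiplicity $a$, $Z$ with multiplicity $c$, and the three simple points
$$W_j=\theta^jX+Y+\theta^{-j}Z,\qquad j=0,1,2.$$
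These are distinct points $\xi X+\eta Y+\zeta Z$ of the smooth conic
$\xi\zeta=\eta^2$, so they form a proper tuple. We have $G=X^aZ^cH$, with
$$H=W_0W_1W_2=X^3+Y^3+Z^3-3XYZ.$$
Moreover $H/W_j=Q_0+\theta^{2j}Q_1+\theta^jQ_2$, where
$$Q_0=Y^2-XZ,\qquad Q_1=X^2-YZ,\qquad Q_2=Z^2-XY.$$
Up to an invertible linear transformation, the numbers $e_i$ are
therefore
$$\br{Q_0},\quad\br{Q_1},\quad\br{H/X},\quad\br{Q_2},\quad\br{H/Z}.$$
The first one vanishes by our normalization, and the others vanish by
weight.

To compute the differentials, keep the points $X$ and $Z$ fixed and move
each $W_j$ in the direction $DW_j$, where $D$ is a derivation of $R$
preserving degrees. The derivatives are the following:
$$\begin{array}{c|ccccc}
D&\br{DQ_0}&\br{DQ_1}&\br{(DH)/X}&\br{DQ_2}&\br{(DH)/Z}\\ \hline
Y\partial_Y&2&0&0&0&0\\
Z\partial_X&0&2&3&0&0\\
Y\partial_Z&0&-1&-3&0&0\\
X\partial_Z&0&0&0&2&3\\
Y\partial_X&0&0&0&-1&-3
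\end{array}$$
For instance, the second row comes from $DQ_1=2XZ$ and
$DH=3X^2Z-3YZ^2$, and the third from $DQ_1=-Y^2$ and $DH=3YZ^2-3XY^2$.
The columns are independent, which proves (a).

Suppose that $a\ge2$. We have $H/X^2=X+(\text{terms of weight}\le-2)$.
So the functional attached to the point $X$ is
$$\lambda(U)=\br{UH/X^2}=\br{UX},$$
which is the coefficient of $Z$ in $U$. It does not vanish at $Z$ or at
any $W_j$, and this is (b). If $a\ge3$, then $Y\in\ker\lambda$ and
$\br{Y^2H/X^3}=\br{Y^2}=1$, and this is (c). The conditions at the point
$Z$ are checked in the same way, with $X$ and $Z$ exchanged.
\end{proof}

\begin{propos}\label{modelB}
For $a,b,c\ge0$, the form $F=x^{a+1}y^{b+1}z^{c+1}$ belongs to $\UU$.
\end{propos}

\begin{proof}
This time let $\br Q$ be the coefficient of $XYZ$ in a Laurent polynomial
$Q$. After rescaling $F$ we have $F[X^aY^bZ^cQ]=\br Q$ whenever
$X^aY^bZ^cQ\in R_d$.

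Let $t_1,\dots,t_4$ be the roots of $t^4+2t^3+2t+1$, that is, the
solutions of $t+t^{-1}=-1\pm\sqrt3$. They are distinct and different from
$0$ and $-1$, and $\sum t_j=\sum t_j^{-1}=-2$. We take $X,Y,Z$ with
multiplicities $a,b,c$, and the four simple points
$$W_j=X+(1+t_j)Y+(1+t_j^{-1})Z.$$
No coordinate of any $W_j$ is zero. In the coordinates
$\xi X+\eta Y+\zeta Z$, we thus have seven distinct points of the smooth
conic
$$C:\ \eta\zeta=\xi\eta+\xi\zeta,$$
so they form a proper tuple. We have $G=X^aY^bZ^cH$ with
$$H=W_1W_2W_3W_4=\sum h_{pqr}X^pY^qZ^r.$$
We denote the functions of Notation \ref{groups} by
$e_1,\dots,e_4,e_X,e_Y,e_Z$.

\smallskip
{\bf Step 1: the simple points.}
Keep $X,Y,Z$ fixed and let $W_j=X+\eta_jY+\zeta_jZ$ vary. Put
$$A=\sum_j\eta_j,\qquad B=\sum_j\zeta_j,\qquad
\phi_j=2\eta_j\zeta_j-A\zeta_j-B\eta_j.$$
Then
$$e_j=\br{H/W_j}=(A-\eta_j)(B-\zeta_j)-\sum_{i\ne j}\eta_i\zeta_i
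=\phi_j-\frac12\sum_{i=1}^4\phi_i.$$
So the $e_j$ and the $\phi_j$ differ by an invertible linear
transformation. At our point $A=B=2$, hence $\phi_j=0$ and
$$d\phi_j=2t_j^{-1}d\eta_j+2t_j\,d\zeta_j-\zeta_j\,dA-\eta_j\,dB.$$
In a relation $\sum\mu_j\,d\phi_j=0$, the coefficients of $d\eta_j$ and
$d\zeta_j$ show that both $\mu_jt_j^{-1}$ and $\mu_jt_j$ are independent
of $j$. Four distinct numbers cannot have the same square, so all the
$\mu_j$ are zero. Thus $e_1,\dots,e_4$ vanish, and their differentials
with respect to the $W_j$ are independent.

Each partial derivative of $H$ is a combination of the forms $H/W_j$.
Since $\br{\partial_XH}=2h_{211}$, and similarly for $Y$ and $Z$, we also
get
\begin{equation}\label{middle}
h_{211}=h_{121}=h_{112}=0.
\end{equation}
In particular $e_X,e_Y,e_Z$ vanish.

\smallskip
{\bf Step 2: conditions (b) and (c).}
Let $W=X+\eta Y+\zeta Z$ be one of the $W_j$. Expanding $H/W$ in
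decreasing powers of $X$, we find
$$0=\br{H/W}=h_{211}-h_{301}\eta-h_{310}\zeta+2h_{400}\eta\zeta.$$
By \eqref{middle}, all seven points satisfy the equation
$$2h_{400}\,\eta\zeta=h_{301}\,\xi\eta+h_{310}\,\xi\zeta.$$
This equation is nontrivial because $h_{400}\ne0$, so it defines $C$. As
$C$ is smooth, $h_{301}$ and $h_{310}$ are nonzero.

The functional attached to the point $X$ sends $U=\xi X+\eta Y+\zeta Z$
to
$$\br{UH/X^2}=h_{301}\eta+h_{310}\zeta.$$
Its kernel is the tangent line to $C$ at $X$, which contains no other
point of $C$. This is (b). The kernel contains $T=h_{310}Y-h_{301}Z$, and
$$\br{T^2H/X^3}=-2h_{310}h_{301}h_{400}\ne0.$$
This is (c).

We used only that $\br{H/W_j}=0$, that the $W_j$ have nonzero
coordinates, and that the seven points lie on a smooth conic. The same
argument therefore applies at $Y$ and at $Z$. In particular $h_{130}$ and
$h_{013}$ are nonzero.

\smallskip
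{\bf Step 3: condition (a).}
Let all the points vary, write $W_j=\xi_jX+\eta_jY+\zeta_jZ$, and replace
$e_X,e_Y,e_Z$ by
$$\rho_X=2e_X-\sum_j\xi_je_j,\qquad
\rho_Y=2e_Y-\sum_j\eta_je_j,\qquad
\rho_Z=2e_Z-\sum_j\zeta_je_j.$$
This does not change the span of the differentials at our point. When
only the $W_j$ move, $\rho_X=2\br{H/X}-\br{\partial_XH}$ is identically
zero, and so are $\rho_Y$ and $\rho_Z$. By Step 1, it remains to show
that these functions have independent differentials with respect to the
other points.

Suppose that $a\ge1$, and move the point $X$ to $X+\epsilon Y$. To first
order, $G/X$ is multiplied by $1+(a-1)\epsilon Y/X$, and the quotient of
$G$ by any other point is multiplied by $1+a\epsilon Y/X$. The
derivatives at $\epsilon=0$ are therefore
\begin{align*}
\dot\rho_X&=2(a-1)\br{YH/X^2}-a\br{(Y/X)\,\partial_XH}=-(a+2)h_{301},\\
\dot\rho_Y&=2a\br{H/X}-a\br{(Y/X)\,\partial_YH}=a\,h_{211}=0,\\
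\dot\rho_Z&=2a\br{YH/(XZ)}-a\br{(Y/X)\,\partial_ZH}
=2a\,h_{202}-2a\,h_{202}=0.
\end{align*}
In the same way, moving $Y$ to $Y+\epsilon Z$ changes only $\rho_Y$ to
first order, with derivative $-(b+2)h_{130}$. Moving $Z$ to
$Z+\epsilon X$ changes only $\rho_Z$, with derivative $-(c+2)h_{013}$.
These three derivatives are nonzero by Step 2, and (a) follows.
\end{proof}

\begin{rem}
For $F=xyz$, a solution is a $3\times4$ matrix whose four maximal
permanents vanish. The variety of such matrices, which appears in Step 1,
was studied by Kirkup \cite{Ki}.
\end{rem}

\section{Star configurations and arbitrary forms}\label{all}

\begin{theorem}\label{main}
Every ternary form $F$ of degree $d\ge2$ has an apolar star configuration
of $d+1$ lines. That is, there are $d+1$ lines, no three of them
concurrent, whose points of intersection $[\ell_{ij}]$ satisfy
$$F=\sum_{0\le i<j\le d}c_{ij}\,\ell_{ij}^d$$
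for suitable $c_{ij}\in\CC$. If $F$ is not a cone, the variety of these
configurations has a component of the expected dimension $d+1$.
\end{theorem}

\begin{proof}
By Lemma \ref{equations} we have to find a proper solution for $F$. If
$F$ is a cone, it is given by Lemma \ref{cones}. Otherwise the closure of
the orbit of $F$ meets $\UU$, by Lemma \ref{limits} and Propositions
\ref{modelA} and \ref{modelB}. Hence $F\in\UU$ by Lemma \ref{open}.

Near a proper regular solution, the zeros of $E_F$ form a manifold of
codimension $d+1$. The equations are homogeneous in each $L_i$, so they
define a manifold of dimension $2(d+1)-(d+1)=d+1$ in $\PP(R_1)^{d+1}$.
\end{proof}

\begin{corol}\label{sharp}
For $d\ge2$ and $r\ge3$, the following are equivalent:
\begin{enumerate}
\item[(i)] every ternary form of degree $d$ has an apolar star
configuration of $r$ lines;
\item[(ii)] a general ternary form of degree $d$ has one;
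\item[(iii)] $r\ge d+1$.
\end{enumerate}
\end{corol}

\begin{proof}
Adding general lines to an apolar configuration keeps it apolar, so (iii)
implies (i) by Theorem \ref{main}. Clearly (i) implies (ii). Finally, if
$r\le d$, the forms with an apolar configuration of $r$ lines depend on
at most
$$2r+\binom r2\le2d+\binom d2=\dim S_d-1$$
parameters, so (ii) fails.
\end{proof}

\end{document}
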